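\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\title{The derived category of constructible isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\tube}[1]{\mathopen]#1\mathclose[}
\newcommand{\Cons}{\mathrm{Cons}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Dc}{D^b_{\mathrm{cons}}}
\newcommand{\Dh}{D^b_{\mathrm{hol},F}}
\begin{document}

\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

Let $X$ be a variety over a perfect field of positive characteristic that embeds into a smooth proper formal scheme.
By work of Le Stum for curves and of Lazda in general, constructible isocrystals of Frobenius type on $X$ form the heart of a $t$-structure on holonomic complexes of arithmetic $\mathcal D$-modules.
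We show that the whole triangulated category of holonomic complexes of Frobenius type is the bounded derived category of this abelian category, and we give a version with Frobenius structures.
We also decide whether Frobenius is needed.
On a smooth curve, complexes with constructible cohomology always form the derived category of constructible isocrystals, whatever the exponents.
This is false on every variety of dimension at least two.

\tableofcontents

\section*{Introduction}

Coefficients for a cohomology theory usually come in two sizes: an abelian category whose objects can be written down, and a triangulated category on which the operations are defined.
One would like the second to be the derived category of the first.
Over $\mathbf C$, this is a theorem of Beilinson for holonomic $\mathcal D$-modules and perverse sheaves (\cite{Beilinson}), and of Nori for constructible sheaves (\cite{Nori}).
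Barrett extended Nori's theorem to $\ell$-adic sheaves in positive characteristic (\cite{Barrett}).

In $p$-adic cohomology, the role of constructible sheaves is played by Le Stum's constructible isocrystals (\cite{LS14}, \cite{LS16}).
They form an abelian category $\Cons(X)$.
On a smooth proper curve with a lifting of Frobenius, the main theorem of \cite{LS14}, the \emph{overconvergent Deligne-Kashiwara correspondence}, identifies constructible $F$-isocrystals with perverse holonomic $F$-$\mathcal D^\dagger$-modules.
Abe and Lazda built a specialization functor in any dimension (\cite{AL}), and Lazda then proved the correspondence in general (\cite{Lazda}).
He obtains an equivalence $D^b_{\mathrm{cons},F}(X) \simeq \Dh(X)$, where the index $F$ stands for ``of Frobenius type''.

The left hand side of Lazda's equivalence consists of complexes of \emph{arbitrary} modules with connection whose cohomology is constructible, and its morphisms are computed in that much larger category.
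His theorem therefore does not say whether a holonomic complex comes from a complex of constructible isocrystals, nor whether higher extensions can be computed with constructible isocrystals alone.
The analog of Beilinson's theorem is known (\cite{AC2}), but it concerns another $t$-structure.

We answer both questions.
For any variety $X$, we prove that the correspondence extends to an equivalence (theorem \ref{main})
$$
D^b(\Cons_F(X)) \simeq \Dh(X).
$$
In particular, rigid cohomology is a Yoneda Ext group in $\Cons_F(X)$.
We also show that any holonomic $F$-complex comes from a bounded complex of constructible $F$-isocrystals, and we compute the morphisms between such complexes (theorem \ref{frob}).

The best statement one could hope for would make no reference to Frobenius: it would say that
$$
D^b(\Cons(X)) \to \Dc(X)
$$
is an equivalence.
We show that \emph{for a smooth variety, this holds if and only if $\dim X \leq 1$} (theorems \ref{curve} and \ref{surface}).
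No condition on exponents is imposed, so that the Ext groups may have infinite dimension.
On a curve, the point is that any cohomology class over the Robba ring becomes trivial in some larger \emph{global} isocrystal.
We prove this by representing the class with very lacunary series, which satisfy overconvergent differential equations.
On a surface, we use two Liouville exponents in order to build a class of degree $2$ that is not a Yoneda extension.

The d\'evissage in the proof of theorem \ref{main} is modeled on Nori's, and Lazda's theorem is used as an input.
The difficulty in characteristic $p$ is wild ramification at infinity, which Barrett controls with singular supports.
We avoid it by taking the direct image to projective space first, and only then projecting from a general point at finite distance.

``Holonomic'' will always mean overholonomic in the sense of Caro.
``Frobenius type'' has the meaning of \cite{Lazda}, recalled below, and not the local meaning of \cite{LS14}.
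Isocrystals on a variety are overconvergent at infinity.
Our theorems do not address the partially overconvergent categories that are also allowed in \cite{Lazda}, nor singular curves without Frobenius.

\section{Constructible complexes}

Let $\mathcal V$ be a complete discrete valuation ring with fraction field $K$ of characteristic $0$ and perfect residue field $k$ of characteristic $p>0$.
The valuation $v$ is normalized by $v(p) = 1$.
We fix an automorphism of $\mathcal V$ that lifts a power of the Frobenius of $k$, and write $F^*$ for the corresponding pull back.
A \emph{variety} is a reduced $k$-scheme $X$ of finite type that has a locally closed embedding into a smooth proper formal $\mathcal V$-scheme $P$.
Any reduced quasi-projective scheme is a variety.

As in \cite{Lazda}, the generic fiber $P_K$ is an adic space, and the \emph{tube} $\tube X$ is the set of points whose rank one generization specializes into $X$.
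Inequalities defining subsets of a tube are also tested on this generization.
Thus, as in Berkovich theory, tubes of closed subsets are open and tubes of open subsets are closed.
We write $\mathcal O$ and $\mathcal D$ for the restrictions to a tube of the sheaves of functions and of algebraic differential operators.

\begin{dfn}
A \emph{constructible isocrystal} on $X$ is an $\mathcal O$-module on $\tube X$ with an overconvergent stratification, which is coherent on the tube of each member of some finite partition of $X$ into locally closed subsets.
It has \emph{Frobenius type} if it is an iterated extension of constructible isocrystals $E$ such that $F^{*m}E \simeq E$ for some $m \geq 1$.
\end{dfn}

We denote these categories by $\Cons(X) \supset \Cons_F(X)$.
The coherent objects are Berthelot's overconvergent isocrystals, and they are locally free.
We will use the following facts (\cite{LS16} and sections 2 and 3 of \cite{Lazda}).
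\begin{enumerate}
\item $\Cons(X)$ is a full subcategory of the category of $\mathcal D$-modules on $\tube X$, stable under kernels, cokernels and extensions.
It is therefore the heart of the full subcategory $\Dc(X) \subset D^b(\mathcal D)$ of complexes with constructible cohomology.
In the same way, $\Cons_F(X)$ is the heart of a subcategory $D^b_{\mathrm{cons},F}(X)$.
\item These categories do not depend on $P$.
They are also defined when $P$ is smooth but not proper, and then depend only on the pair made of $X$ and its closure.
Morphisms of varieties or of pairs induce $t$-exact pull back functors.
These are transitive, and are given by the usual pull back when the morphism extends to the formal schemes.
\item Extension by zero from a locally closed subvariety is $t$-exact, and restriction is a left inverse to it.
\end{enumerate}

We now recall how to recognize a derived category.
Let $\mathcal T$ be a triangulated category with a bounded $t$-structure and heart $\mathcal A$.
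For $E, E' \in \mathcal A$ and $q \geq 1$, a \emph{class of degree $q$} is an element $c$ of $\Ext^q(E,E') := \Hom_{\mathcal T}(E, E'[q])$.
A morphism into $E$, or out of $E'$, \emph{kills} $c$ if its composite with $c$ is zero.

\begin{dfn}
A class of degree $q$ is \emph{decomposable} if it is a product of $q$ classes of degree $1$.
\end{dfn}

This property is preserved by $t$-exact functors and by composition with morphisms of $\mathcal A$.

\begin{lem} \label{formal}
\begin{enumerate}
\item A decomposable class is killed by an epimorphism and by a monomorphism.
Conversely, if $q \geq 2$ and all classes of degree $q-1$ are decomposable, a class of degree $q$ which is killed by an epimorphism or by a monomorphism is decomposable.
\item If all classes are decomposable, any morphism $E \to T$ with $E \in \mathcal A$ and $T \in \mathcal T^{\leq -1}$ is killed by an epimorphism.
\item A $t$-exact functor $D^b(\mathcal A) \to \mathcal T$ which is the identity on $\mathcal A$ is an equivalence if and only if all classes are decomposable.
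\end{enumerate}
\end{lem}

\textbf{Proof: }
A class of degree $1$ comes from a short exact sequence and is killed by both of its maps.
This applies to the extreme factors of a product.
Conversely, a class killed by an epimorphism with kernel $N$ is the product of an element of $\Ext^1(E,N)$ and an element of $\Ext^{q-1}(N,E')$, and dually for monomorphisms.

For the second assertion, let $\mathcal H^{-q}(T)$ be the top cohomology of $T$.
Once the induced class in $\Ext^q(E, \mathcal H^{-q}(T))$ is killed, the morphism lifts to $\tau_{<-q}T$, and we conclude by induction.

The last assertion is the criterion of \cite{BBD}, proposition 3.1.16 (see also \cite{Beilinson}, lemma 1.4).
$\quad \Box$

\section{Robba modules}

We fix $\tau_0 > 0$.
Let $R$ be the ring of Laurent series over $K$ that converge for $0 < v(t) < \tau_0$, and $\mathcal L \subset R$ the ring of those that converge for all $t \neq 0$.
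We set $\theta = t \frac{d}{dt}$ and
$$
v_\tau\Big(\sum c_n t^n\Big) = \min_n\, (v(c_n) + n\tau), \qquad v_I = \min_{\tau \in I} v_\tau
$$
when $I$ is a compact interval.

A \emph{Robba module} is a finite free $R$-module $\mathcal M$ with a connection whose generic radius of convergence is maximal at each $\tau \in (0,\tau_0)$.
We extend $v_\tau$ to $\mathcal M$ by means of a basis $e_1, \ldots, e_r$.
In this section, the constants implied by $O(-)$ are uniform as long as the values of $\tau$ that occur stay in a compact subinterval of $(0,\tau_0)$.
They depend neither on the indices $m, \ell$ nor on the vectors to which the operators are applied.

\begin{dfn}
A series $y \in R$ is \emph{special} if $(\theta - \gamma)y \in \mathcal L$ for some $\gamma \in \mathbf Z_p$.
\end{dfn}

We want to show that special series account for all the cohomology of a Robba module.
The first step says that, at each scale $p^m$, there are only $r$ significant obstructions to integration.
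The choice of homogeneous vectors in the proof is borrowed from the construction of $p$-adic exponents by Christol, Mebkhout and Dwork (see chapter 13 of \cite{Kedlaya}).

\begin{lem} \label{scale}
Let $\mathcal M$ be a Robba module such that $e_1 \wedge \cdots \wedge e_r$ is horizontal.
For $m \geq 1$ and $1 \leq j \leq r$, there exist $K$-linear endomorphisms $\Pi_m, J_m$ of $\mathcal M$, linear forms $\lambda_{mj} : \mathcal M \to K$, vectors $h_{mj} \in \mathcal M$ and integers $a_{mj}$ with $|a_{mj}| \leq p^m/2$, such that:
\begin{enumerate}
\item $\Pi_{m'}\Pi_m = \Pi_{m'}$ for $m' \geq m$, $\ \theta J_m = 1 - \Pi_m$, $\ \lambda_{mj}\Pi_m = \lambda_{mj}$ and $\lambda_{mi}(h_{mj}) = \delta_{ij}$.
\item Each of $v_\tau(\Pi_m f)$, $v_\tau(J_m f)$ and $v_\tau(\lambda_{mj}(f)t^{a_{mj}})$ is at least $v_\tau(f) - O(m)$.
Moreover, $v_\tau(t^{-a_{mj}}h_{mj}) \geq -O(m)$.
\item If $\lambda_{mj}(f) = 0$ for all $j$ and $[\tau-\delta,\tau+\delta] \subset (0,\tau_0)$, then
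$$
v_\tau(\Pi_m f) \geq v_{[\tau-\delta,\tau+\delta]}(f) + \delta p^m/2 - O(m).
$$
\end{enumerate}
\end{lem}

\textbf{Proof: }
We have $\binom{\theta}{i} = \frac{t^i}{i!}\frac{d^i}{dt^i}$.
The effective bounds of Dwork and Robba (\cite{DR}, or chapter 18 of \cite{Kedlaya}) give, for $i \geq 1$,
$$
v_\tau\Big(\binom{\theta}{i} f\Big) \geq v_\tau(f) - (r-1)\log_p i - O(1).
$$
Let $\mathrm{LA}_m$ be the Banach algebra of functions on $\mathbf Z_p$ that are analytic on each disc $a + p^m\mathbf Z_p$.
By Amice's theorem (\cite{Amice}), the polynomials $\lfloor i/p^m \rfloor! \binom{x}{i}$ form an orthonormal basis of $\mathrm{LA}_m$.
Since $v(\lfloor i/p^m\rfloor !) - (r-1)\log_p i \geq -O(m)$, the map $\varphi \mapsto \varphi(\theta)$ extends by continuity from polynomials to an action of $\mathrm{LA}_m$, with
$$
v_\tau(\varphi(\theta)f) \geq v(\varphi) + v_\tau(f) - O(m).
$$
These actions are compatible when $m$ varies.
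We define $\Pi_m$ by the characteristic function of $p^m\mathbf Z_p$.
We define $J_m$ by the function equal to $0$ on $p^m\mathbf Z_p$ and to $1/x$ elsewhere, whose valuation in $\mathrm{LA}_m$ is at least $-m$.

We now fix $m$ and drop it from the notation.
The characteristic functions of the classes modulo $p^m$ define $\mathbf Z/p^m$-gradings on $\mathcal M$ and on $R$, for which $t$ has degree $1$.
After extending scalars, these are the eigenspace decompositions of the operators $\zeta^\theta = \sum_i (\zeta-1)^i\binom{\theta}{i}$ with $\zeta^{p^m} = 1$, which are multiplicative by the Leibniz rule.
The gradings are therefore compatible with the module structure and with the horizontal map $\det : \mathcal M^r \to R$.

Expand $1 = \det(e_1, \ldots, e_r)$ using homogeneous components.
We find for each $j$ a component $e'_j$ of $e_j$ such that the constant term $\Delta_0$ of $\Delta := \det(e'_1, \ldots, e'_r)$ satisfies $v(\Delta_0) \leq 0$.
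In particular, $\Delta$ has degree $0$.
Choose $a_j$ with $|a_j| \leq p^m/2$ so that $h_j := t^{a_j}e'_j$ has degree $0$.
Let
$$
\mu_j(f) = \Delta_0^{-1}\det(e'_1, \ldots, e'_{j-1}, f, e'_{j+1}, \ldots, e'_r)
$$
and let $\lambda_j(f)$ be the coefficient of $t^{a_j}$ in $\mu_j(f)$.
The map $\mu_j$ is homogeneous of degree $a_j$, and $v_\tau(e'_j) \geq -O(m)$.
The first two assertions follow.

Assume that all $\lambda_j(f)$ vanish and let $g = \Pi f$.
Cramer's rule reads
$$
g = \sum_j \mu_j(g)e'_j + (1 - \Delta/\Delta_0)g.
$$
The series $\mu_j(g)$ and $1 - \Delta/\Delta_0$ only involve powers $t^n$ with $|n| \geq p^m/2$.
For such a series, $v_\tau \geq v_{[\tau-\delta,\tau+\delta]} + \delta p^m/2$.
This gives the last assertion.
$\quad \Box$

\begin{prop} \label{lacunary}
Let $\mathcal M$ be a Robba module and $u_1, \ldots, u_N$ generators of $\mathcal M$ over $R$.
Modulo $\theta\mathcal M$, any $f \in \mathcal M$ is a finite sum of products $yw$ with $y$ special and $w \in \sum \mathcal L u_i$.
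\end{prop}

\textbf{Proof: }
We may replace $\mathcal M$ with $\mathcal M \oplus \mathcal M^\vee$, adding generators of the second factor, so that lemma \ref{scale} applies.
Let $T_0 = 16$ and $T_{\ell+1} = p^{T_\ell}$.
We only use the lemma for $m = 4T_\ell$, so that $p^m = T_{\ell+1}^4$, and we index its data by $\ell$ instead of $m$.

\emph{The exponents.}
Set $n_{\ell j} = a_{\ell j}$ for $\ell \leq 2$.
For $\ell \geq 3$, choose integers with
$$
n_{\ell j} \equiv n_{\ell-3, j} \bmod T_\ell \quad \mathrm{and} \quad |n_{\ell j} - a_{\ell j}| \leq T_\ell.
$$
Fix $j$ and let $\ell$ run through a class modulo $3$.
Then $n_{\ell j}$ tends to some $\gamma \in \mathbf Z_p$, with $v(n_{\ell j} - \gamma) \geq T_{\ell+2}$, whereas $|n_{\ell j}| \leq T_{\ell+1}^4 = o(T_{\ell+2})$.
Thus, if $c_\ell t^{n_{\ell j}} \to 0$ in $R$, then $v_\tau((n_{\ell j} - \gamma)c_\ell t^{n_{\ell j}}) \to \infty$ for every real number $\tau$.
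It follows that \emph{any series $\sum_\ell c_\ell t^{n_{\ell j}}$ whose terms tend to $0$ in $R$ is a sum of three special series.}

\emph{The vectors.}
Consider the $K$-multilinear form
$$
D_\ell(w_1, \ldots, w_r) = \det\big(\lambda_{\ell i}(t^{n_{\ell j}}w_j)\big)_{i,j}.
$$
The second assertion of the lemma gives
\begin{equation} \label{det}
v(D_\ell(w)) \geq \sum_j v_\tau(w_j) - O(T_\ell).
\end{equation}
We claim that there exist $w_1, \ldots, w_r \in \sum \mathcal L u_i$ with $v(D_\ell(w)) \leq (r+1)T_\ell^2$ for all large $\ell$.

Fix an interval $[\tau_1-\delta, \tau_1+\delta] \subset (0,\tau_0)$ with $\delta > 0$.
Expressing the basis in terms of the generators, and using the lemma at $\tau_1 \pm \delta$, we can write
$$
t^{-n_{\ell j}}h_{\ell j} = \sum_{i,\ b \in \mathbf Z} \varphi_{jib}\,t^b u_i \quad \mathrm{with} \quad v(\varphi_{jib}) + b\tau_1 \geq \delta|b| - O(T_\ell).
$$
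The form $D_\ell$ takes the value $1$ on these $r$ vectors.
Some term of the resulting expansion has valuation at most $0$.
In other words, there are vectors $z_{\ell j} = t^{b_j}u_{i_j}$ with
$$
v(D_\ell(z_\ell)) \leq \sum_j (b_j\tau_1 - \delta|b_j|) + O(T_\ell).
$$
Comparing with (\ref{det}), we get $|b_j| = O(T_\ell)$, and then $v(D_\ell(z_\ell)) = O(T_\ell)$.

Starting from $w^{(-1)} = 0$, we set $w^{(\ell)}_j = w^{(\ell-1)}_j + \epsilon_j p^{T_\ell^2}z_{\ell j}$ with $\epsilon_j \in \{0,1\}$.
The alternating sum of the values $D_\ell(w^{(\ell)})$ over the $2^r$ choices of $\epsilon$ is $\pm p^{rT_\ell^2}D_\ell(z_\ell)$.
For one of these choices, we therefore have $v(D_\ell(w^{(\ell)})) \leq rT_\ell^2 + O(T_\ell)$.
Since $|b_j| = O(T_\ell)$, the $w_j^{(\ell)}$ converge to some $w_j \in \sum \mathcal L u_i$.
Moreover, (\ref{det}) shows that $v(D_\ell(w) - D_\ell(w^{(\ell)})) \geq T_{\ell+1}^2 - O(T_{\ell+1})$.
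The claim follows, say for $\ell \geq \ell_0$.

\emph{The approximation.}
For $g \in \mathcal M$ and $\ell \geq \ell_0$, there are unique scalars $c_{\ell j}(g)$ such that $g - \sum_j c_{\ell j}(g)t^{n_{\ell j}}w_j$ is killed by all the $\lambda_{\ell i}$.
They are given by
$$
c_{\ell j}(g) = D_\ell(w_1, \ldots, t^{-n_{\ell j}}g, \ldots, w_r)/D_\ell(w).
$$
Therefore
\begin{equation} \label{cramer}
v_\tau(c_{\ell j}(g)t^{n_{\ell j}}) \geq v_\tau(g) - O(T_\ell^2) \quad \mathrm{and} \quad c_{\ell+1, j}(g) = c_{\ell+1,j}(\Pi_\ell g).
\end{equation}
We define inductively
$$
f_{\ell_0 - 1} = f, \qquad y_{\ell j} = c_{\ell j}(f_{\ell-1})t^{n_{\ell j}}, \qquad f_\ell = f_{\ell-1} - \sum_j y_{\ell j}w_j.
$$
Let $I \subset (0,\tau_0)$ be a compact interval, and $I_\ell$ the interval obtained by widening $I$ by $\sum_{i > \ell} 4/T_i$ on each side.
For large $\ell$, the $I_\ell$ lie in a fixed compact subinterval of $(0,\tau_0)$.
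The last assertion of the lemma, with $\delta = 4/T_{\ell+1}$, gives
$$
v_{I_{\ell+1}}(\Pi_\ell f_\ell) \geq v_{I_\ell}(f_\ell) + 2T_{\ell+1}^3 - O(T_\ell).
$$
Using (\ref{cramer}), we see that for large $\ell$, the valuation $v_{I_{\ell+1}}$ of each of
$$
\Pi_\ell f_\ell, \qquad y_{\ell+1,j}, \qquad f_{\ell+1} - f_\ell
$$
is at least $v_{I_\ell}(f_\ell) + T_{\ell+1}^3$.
In particular, $v_{I_\ell}(f_\ell)$ is eventually non-decreasing, hence at least some constant $B$.
Since $I$ is arbitrary, the series $y_j = \sum_\ell y_{\ell j}$ converge in $R$, and $f_\ell$ tends to $f_\infty := f - \sum_j y_jw_j$.
Writing $\Pi_\ell f_\infty = \Pi_\ell f_\ell + \Pi_\ell(f_\infty - f_\ell)$, we also get
$$
v_I(\Pi_\ell f_\infty) \geq B + T_{\ell+1}^3 - O(T_\ell).
$$
As $J_{\ell+1}$ lowers $v_I$ by $O(T_{\ell+1})$ at most, the series
$$
g = J_{\ell_0}f_\infty + \sum_{\ell \geq \ell_0} J_{\ell+1}\Pi_\ell f_\infty
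$$
converges in $\mathcal M$.
We have $\theta g = (1 - \Pi_{\ell_0})f_\infty + \sum_{\ell \geq \ell_0} (\Pi_\ell - \Pi_{\ell+1})f_\infty = f_\infty$.
Finally, each $y_j$ is a sum of three special series.
$\quad \Box$

\section{Curves}

Let $X$ be a smooth proper curve over $k$, embedded into a smooth proper lifting.
If $x$ is a closed point, then $\tube x$ is an open unit disc over an unramified extension $K'$ of $K$, with coordinate any lifting $t$ of a uniformizer at $x$.
We denote by $\mathcal R_x$ its Robba ring.
An overconvergent isocrystal on a dense affine open subset $U$ is a finite projective module $M$ with an overconvergent connection over a weakly complete algebra $A^\dagger_K$.
Its Robba fiber $\mathcal R_x \otimes M$ is solvable (see sections 1, 2 and 5 of \cite{LS14}).

\begin{prop} \label{global}
Let $M$ be an overconvergent isocrystal on $U$, $x \notin U$ and $c \in \mathrm H^1_{\mathrm{dR}}(\mathcal R_x \otimes M)$.
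After shrinking $U$, there exists an injection $M \hookrightarrow M'$ of overconvergent isocrystals on $U$ such that $c$ vanishes in $\mathrm H^1_{\mathrm{dR}}(\mathcal R_x \otimes M')$.
\end{prop}

\textbf{Proof: }
We may assume that $M$ is free, that $t$ is a unit on $U$ and that $dt$ generates the differentials.
Then $\mathcal L \subset A_K^\dagger$, and the cohomology group is the cokernel of $\theta$.
Using amalgamated sums, we see that the classes that satisfy the conclusion form a $K'$-subspace.

By the decomposition theorem of Christol and Mebkhout (\cite{CM}, or theorem 12.6.4 of \cite{Kedlaya}), a solvable module over $\mathcal R_x$ is functorially the direct sum of a module whose slopes are all positive and a module that comes from a Robba module $\mathcal M$, for $\tau_0$ small enough.
The first summand has no $\mathrm H^1$, because the same theorem splits any extension of the trivial module by it.
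After decreasing $\tau_0$, our class is therefore represented by an element of $\mathcal M$.

We apply proposition \ref{lacunary} over $K'$, taking for generators the projections to $\mathcal M$ of a basis of $M$.
After expanding in a basis of $K'$ over $K$, we are reduced to the class of $yw$, where $w \in M$ and $y$ is a special series with coefficients in $K$.
Write $(\theta - \gamma)y = g \in \mathcal L$, and let $M' = M \oplus A_K^\dagger e_1 \oplus A_K^\dagger e_0$ with
$$
\theta e_1 = -\gamma e_1 + w, \qquad \theta e_0 = -ge_1.
$$
This is an iterated extension of $M$, a Kummer module with exponent in $\mathbf Z_p$, and the trivial module.
It is therefore overconvergent, and $\theta(ye_1 + e_0) = yw$.
$\quad \Box$

We denote by $i_Y$ the inclusion of $\tube Y$ into $\tube X$.
The next computation is essentially in section 8 of \cite{LS14}.

\begin{lem} \label{extrobba}
If $x \notin U$, there is an isomorphism
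$$
\Ext^q(i_{U*}M^\vee, i_{x!}\mathcal O) \simeq \mathrm H^{q-1}_{\mathrm{dR}}(\mathcal R_x \otimes M)
$$
which is functorial in $M$ and compatible with shrinking $U$.
\end{lem}

\textbf{Proof: }
We have a triangle $i_{x!}\mathcal O \to \mathrm Ri_{x*}\mathcal O \to i_{U*}i_U^{-1}\mathrm Ri_{x*}\mathcal O \to$, and $\mathrm{RHom}(i_{U*}M^\vee, \mathrm Ri_{x*}\mathcal O) = 0$ by adjunction.
The left hand side is therefore $\mathrm H^{q-1}_{\mathrm{dR}}(\tube U, M \otimes i_U^{-1}\mathrm Ri_{x*}\mathcal O)$.
This is the direct limit of the groups $\mathrm H^{q-1}_{\mathrm{dR}}(V \cap \tube x, M)$, where $V$ runs through the standard affinoid neighborhoods of $\tube U$.
Each $V \cap \tube x$ is a half-open annulus and has no higher coherent cohomology.
$\quad \Box$

\begin{thm} \label{curve}
If $X$ is any smooth curve over $k$, then $D^b(\Cons(X)) \to \Dc(X)$ is an equivalence.
\end{thm}

\textbf{Proof: }
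We show that any $c \in \Ext^q(E,E')$ with $q \geq 2$ is decomposable.
Using extension by zero, we may assume that $X$ is proper.
Choose a dense affine open subset $U$, with complement $Z$, such that $E$ and $E'$ are coherent on $\tube U$.
Both are trivial on each disc $\tube x$ (section 5 of \cite{LS14}).

The group $\Ext^q(i_{Z!}i_Z^{-1}E, E')$ vanishes because an open disc has no higher de Rham cohomology.
The group $\Ext^q(i_{U*}i_U^{-1}E, i_{U*}i_U^{-1}E')$ vanishes because $U$ is an affine curve.
It follows that $c$ comes from $\Ext^q(i_{U*}i_U^{-1}E, i_{Z!}i_Z^{-1}E')$.
We may therefore assume that $E = i_{U*}M^\vee$ and $E' = i_{x!}\mathcal O$.

By lemma \ref{extrobba}, we may assume that $q = 2$, and we are free to shrink $U$.
Proposition \ref{global} then provides an epimorphism $i_{U*}M'^\vee \to i_{U*}M^\vee$ that kills $c$.
We conclude with lemma \ref{formal}.
$\quad \Box$

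\section{Liouville exponents on surfaces}

In this section, if $E$ is a sheaf and $W$ a locally closed subset, we write $E_W$ for the extension by zero of the restriction of $E$ to $W$.

Choose a sequence $(\nu_\ell)_{\ell \geq 1}$ of positive integers in which each positive integer occurs infinitely often.
Then choose positive integers $i_\ell, j_\ell$ such that
$$
\nu_\ell i_\ell \leq j_\ell \leq (\nu_\ell+1)i_\ell \quad \mathrm{and} \quad (i_{\ell+1}, j_{\ell+1}) \equiv (i_\ell, j_\ell) \bmod p^{\ell(i_\ell+j_\ell)}.
$$
We take $i_{\ell+1}$ larger than the modulus, so that $j_{\ell+1}$ exists.
The limits $\alpha = \lim i_\ell$ and $\beta = \lim j_\ell$ in $\mathbf Z_p$ satisfy
\begin{equation} \label{liouville}
v(\alpha - i_\ell) \geq \ell(i_\ell + j_\ell) \quad \mathrm{and} \quad v(\beta - j_\ell) \geq \ell(i_\ell + j_\ell).
\end{equation}

Let $B = \mathbf A^1 \times \mathbf G_m \subset \mathbf P^1 \times \mathbf P^1$ with coordinates $(t,s)$.
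Let $S \subset B$ be the curve $t = 0$ and $U$ its complement.
We consider the Kummer isocrystals $M = \mathcal Oe$ on $U$ and $N = \mathcal Oe'$ on $B$ given by
$$
\nabla e = \alpha e\,\frac{dt}{t} \quad \mathrm{and} \quad \nabla e' = \beta e'\,\frac{ds}{s}.
$$
The first formula defines $M$ wherever $t \neq 0$.
The open subset $W \subset \tube B$ defined by $0 < v(t) < \infty$ is the increasing union of the subsets $W_n$ defined by $1/n < v(t) < \infty$.
The series
$$
f_n = \sum_{\nu_\ell = n} p^{-\lfloor i_\ell/n \rfloor}\, t^{i_\ell}s^{-j_\ell}
$$
converges for $v(t) > 1/n + (n+1)|v(s)|$, and hence defines a function on $W_n$.
Thanks to (\ref{liouville}), the form
$$
\omega_n = df_n + f_n\Big(\beta\frac{ds}{s} - \alpha\frac{dt}{t}\Big)
$$
converges for all $t, s \neq 0$.
It is closed for the connection of $\mathcal Hom(M,N)$.

We define an extension $0 \to N \to L \to M \to 0$ of modules with integrable connection on $W$ as follows.
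On $W_n$, the module $L$ has a basis $(e', e_n)$ where $e_n$ lifts $e$, and
$$
\nabla e_n = \alpha e_n\,\frac{dt}{t} + (\omega_1 + \cdots + \omega_{n-1})e'.
$$
These modules are glued by the horizontal identifications $e_{n+1} = e_n + f_ne'$.
Together with the sequence $0 \to M_W \to M_{W \cup \tube U} \to M_{\tube U} \to 0$, this extension defines a class of degree $2$ in $\Dc(B)$:
$$
c : M_{\tube U} \to M_W[1] \to N_W[2] \to N_{\tube S}[2].
$$

\begin{prop} \label{indec}
Let $(t,s) : Y_0 \to \mathbf A^2$ be an \'etale map with $Y_0$ affine, and assume that some point $x \in Y_0$ lies over the origin.
Then the pull back of $c$ to $Y := Y_0 \setminus \{s = 0\}$ is not decomposable.
\end{prop}

\textbf{Proof: }
Lift $Y_0$ to an affine formal scheme $Q$ which is \'etale over the formal affine plane.
It is sufficient to show that the class is not decomposable on the tube of $Y$ in $Q$.
We use the same letters for the above objects and for their inverse images.
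Let $C \subset Q$ be the smooth formal curve $t = 0$.
Since $Q$ is \'etale over the plane, we have $\tube{C_k} \simeq C_K \times \mathbf D(0,1^-)$, where $t$ is the coordinate on the disc and $s$ comes from $C_K$.
We call $\rho$ the projection onto $C_K$.

Assume that $c = c_2c_1$, where $c_1$ and $c_2$ are the classes of exact sequences of constructible isocrystals
$$
0 \to E \to E_1 \to M_{\tube U} \to 0 \quad \mathrm{and} \quad 0 \to N_{\tube S} \to E_2 \to E \to 0.
$$
All terms are coherent over dense open subsets of $U$ and of $S$.
The closure in $Y_0$ of what remains contains no generic point of $C_k$.
We may therefore replace $Y$ with a principal open subset $\{h \neq 0\}$ of $Y_0$, and $U$, $S$, $W$ with their traces, in such a way that all terms are coherent on $\tube U$ and on $\tube S$, and $S$ is still dense in $C_k$.

\emph{The class $c$ vanishes when we forget the connections.}
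The tube $\tube U$ is a decreasing intersection of affinoid neighborhoods.
The restriction of the first sequence to $\tube U$ extends to one of them as an exact sequence of vector bundles, and so it splits over $\mathcal O$.
For the same reason, the second sequence splits on $\tube S \cap C_K$.
The map $(\mathrm{id}, \rho)$ takes values in the tube of the diagonal.
Pulling back the Taylor isomorphisms along it, we identify the second sequence on $\tube S$ with the inverse image by $\rho$ of its restriction to $\tube S \cap C_K$.
Hence it splits over $\mathcal O$ on $\tube S$.

In terms of extensions of $\mathcal O$-modules, the first splitting says that $c_1$ comes from the submodule $E_{\tube S} \subset E$, and the second one says that $c_2$ vanishes on this submodule.
Thus $c_2c_1 = 0$ in $\Ext^2_{\mathcal O}$.

\emph{The extension $L$ splits over $\mathcal O$ near $\tube U$.}
On the open subset $\Omega = W \cup \tube U$ of $\tube Y$, there is an exact sequence
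$$
\mathrm H^1(\Omega, \mathcal O_W) \to \mathrm H^1(W, \mathcal O) \to \Ext^2_{\mathcal O}(\mathcal O_{\tube U}, \mathcal O_W)
$$
in which the class of $L$ is sent to the restriction of $c$.
The class of $L$ therefore comes from $\mathrm H^1(\Omega, \mathcal O_W)$.
The sheaf $\mathcal O_W$ is zero on $\tube U$, which is an intersection of quasi-compact open subsets of the spectral space $\tube Y$.
Any element of $\mathrm H^1(\Omega, \mathcal O_W)$ thus vanishes on some neighborhood $v(t) < \varepsilon$ of $\tube U$.
We obtain a splitting $e \mapsto e_n - g_ne'$, where $g_n$ is a function on $W_n \cap \{v(t) < \varepsilon\}$ and
$$
g_{n+1} - g_n = f_n.
$$

\emph{No such functions exist.}
Let $n > 1/\varepsilon$ and let $I \subset (1/n, \varepsilon)$ be a compact interval with rational endpoints.
Then $g_n$ extends to the product of the annulus $v(t) \in I$ with some affinoid $\{|h| \geq \lambda\} \subset C_K$, where $\lambda < 1$.
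The residue disc of $x$ in $C_K$ has coordinate $s$.
Since $S$ is dense in $C_k$, our affinoid contains an annulus $0 < v(s) < \eta$ of this disc.
So $g_n$ has a Laurent expansion in $t$ and $s$, independent of $I$, that converges when $v(t) \in I$ and $v(s) > 0$ is small enough.

Fix $n_0 > 1/\varepsilon$, and values $v(t) = \tau_0$ and $v(s) = \eta_0 > 0$ at which $g_{n_0}$ converges.
Let $n \geq n_0$, and let $\ell$ tend to infinity with $\nu_\ell = n$.
We compare the coefficients of $t^{i_\ell}s^{-j_\ell}$ in
$$
g_{n+1} - g_{n_0} = f_{n_0} + \cdots + f_n.
$$
On the right, the valuation is $-\lfloor i_\ell/n\rfloor$.
The series $g_{n+1}$ converges for some $v(t) = \tau < 1/n$ and $v(s) > 0$, so that its coefficient eventually has valuation at least $-i_\ell\tau > -\lfloor i_\ell/n \rfloor$.
The coefficient of $g_{n_0}$ then has valuation $-\lfloor i_\ell/n\rfloor \leq 0$.
Convergence of $g_{n_0}$ forces $i_\ell\tau_0 > j_\ell\eta_0 \geq ni_\ell\eta_0$ for large $\ell$.
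Thus $\tau_0 > n\eta_0$ for all $n \geq n_0$, which is absurd.
$\quad \Box$

\begin{thm} \label{surface}
If $X$ is any variety of dimension at least $2$, then $D^b(\Cons(X)) \to \Dc(X)$ is neither full nor essentially surjective.
\end{thm}

\textbf{Proof: }
Since $k$ is perfect, $X$ contains a locally closed subvariety $Y_0$ as in proposition \ref{indec}.
Extending by zero from $Y$ to $X$, we get a class of degree $2$ that is not decomposable.
It is not in the image of the functor, because Yoneda classes are decomposable.
Its cone has two cohomology objects, with this class as connecting morphism, and so the cone is not in the essential image.
$\quad \Box$

\section{Holonomic complexes}

We turn to the category $\Dh(X)$ of holonomic complexes of Frobenius type of \cite{AC2}.
Here is what we need about it (sections 1.1, 1.3 and 1.5 of \cite{Abe}, where the index $F$ is omitted).
\begin{enumerate}
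\item[(H1)] There is a tensor product with unit $K_X$, and there are adjoint pairs $(f^+, f_+)$ and $(f_!, f^!)$, with $f^+$ monoidal.
We have $f_! = f_+$ for $f$ proper and $f^! = f^+$ for $f$ \'etale.
Localization triangles, base change for $f_!$ and smooth base change for $f_+$ hold.
All $\Hom$ spaces are finite dimensional.
\item[(H2)] There is a bounded \emph{constructible $t$-structure}, whose heart we denote by $\mathcal C(X)$.
On a point, $\Dh$ is the bounded derived category of finite dimensional vector spaces.
All functors $f^+$ are $t$-exact, and the fibers at closed points form a conservative family.
Consequently, $\otimes$ is $t$-exact, and so is $f_!$ when $f$ is quasi-finite.
\item[(H3)] Any object of $\mathcal C(X)$ is \emph{lisse}, that is, comes from an overconvergent isocrystal, on some dense smooth open subset.
A lisse object is dualizable with lisse dual, because specialization of overconvergent isocrystals respects tensor products (see also \cite{Lazda}).
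\item[(H4)] Let $f : Y \to X$ be affine, $\mathcal G \in \mathcal C(Y)$ and $Z \subset X$ an irreducible closed subset.
Then the restriction of $f_+\mathcal G$ to some dense open subset of $Z$ lies in degrees at most $\dim Y - \dim Z$.
\end{enumerate}
Property (H4) is Artin vanishing, translated from the holonomic $t$-structure.
For that $t$-structure, $\mathcal G$ lies in degrees at most $\dim Y$ by definition, both $f_+$ (\cite{AC1}, 1.3.13) and restriction to $Z$ are right $t$-exact, and a lisse object on a smooth open subset of $Z$ sits in degree $\dim Z$.

In the rest of this section, degrees and classes refer to the constructible $t$-structure.

\begin{lem} \label{basechange}
Let $S$ be a smooth variety and $\mathcal K \in \Dh(\mathbf P^1 \times S)$ be dualizable on a neighborhood of $\infty \times S$.
Let $u : \mathbf A^1 \times S \hookrightarrow \mathbf P^1 \times S$ be the inclusion and $\pi : \mathbf A^1 \times S \to S$ the projection.
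Then the fiber of $\pi_+u^+\mathcal K$ at a closed point $s$ is the cohomology of the restriction of $\mathcal K$ to $\mathbf A^1 \times s$.
\end{lem}

\textbf{Proof: }
The map $\mathcal K \otimes u_+K \to u_+u^+\mathcal K$ is an isomorphism.
This is clear on $\mathbf A^1 \times S$, and it follows from dualizability near $\infty \times S$.
The same holds on $\mathbf P^1 \times s$.
By smooth base change, $u_+K$ and its analog on $\mathbf P^1 \times s$ are both pulled back from the same complex on $\mathbf P^1$.
Hence the formation of $u_+u^+\mathcal K$ commutes with restriction to $\mathbf P^1 \times s$.
We finish with proper base change.
$\quad \Box$

\begin{prop} \label{affine}
Let $n \geq 1$, and assume that all classes on varieties of dimension less than $n$ are decomposable.
If $\mathcal G \in \mathcal C(\mathbf A^n)$ and $q \geq 2$, then any $c \in \Ext^q(K_{\mathbf A^n}, \mathcal G)$ is killed by an epimorphism.
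\end{prop}

\textbf{Proof: }
The question is local for the \'etale topology.
Indeed, if $(e_i)$ is a finite covering family of \'etale maps and $\mathcal P_i \to K$ is an epimorphism that kills $e_i^+c$, then $\bigoplus e_{i!}\mathcal P_i \to K_{\mathbf A^n}$ is an epimorphism that kills $c$.
So we fix a closed point $x$ and work near it.

Let $j : \mathbf A^n \hookrightarrow \mathbf P^n$ be the inclusion and $H$ the hyperplane at infinity.
By (H4), $j_+\mathcal G$ lies in degrees at most $1$ on a dense open subset $H^0 \subset H$.
Over some finite extension $k'$ of $k$, we can find a rational point $x'$ above $x$, and a rational point $o \neq x'$ of $\mathbf A^n$, such that $\mathcal G$ is lisse near $o$ and the line through $o$ and $x'$ meets $H$ inside $H^0$.
Let $S \subset H^0_{k'}$ be an open neighborhood of this intersection point, contained in a standard affine chart.
We view the points $s$ of $S$ as vectors with one fixed coordinate equal to $1$, and consider
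$$
b : \mathbf P^1 \times S \to \mathbf P^n, \qquad (z,s) \mapsto o + s/z.
$$
This map sends $\infty \times S$ to $o$ and $0 \times S$ into $H^0$.
It makes $\mathbf G_m \times S$ an \'etale neighborhood of $x$ in $\mathbf A^n$.

Lemma \ref{basechange} applies to $\mathcal K = b^+j_+\mathcal G$.
The restriction of $\mathcal K$ to $\mathbf A^1 \times s$ lies in degrees at most $1$, and its $\mathcal H^1$ is supported at the origin.
By (H4) for the affine line, it has no cohomology in degree $2$ or more.
Therefore $\pi_+u^+\mathcal K$ lies in degrees at most $1$.

Now $c$ may be seen as a morphism $K_{\mathbf P^n} \to j_+\mathcal G[q]$.
Its pull back to $\mathbf A^1 \times S$ corresponds to a morphism $K_S \to \pi_+u^+\mathcal K[q]$ whose target lies in negative degrees.
Since $\dim S = n-1$, lemma \ref{formal} gives an epimorphism $\mathcal P \to K_S$ that kills it.
Then the epimorphism $\pi^+\mathcal P \to K$ kills the pull back of $c$ on $\mathbf A^1 \times S$, and in particular on $\mathbf G_m \times S$.
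$\quad \Box$

\begin{prop} \label{nori}
For any variety $X$, all classes in $\Dh(X)$ are decomposable.
\end{prop}

\textbf{Proof: }
We treat all varieties of dimension at most $n$ at once, by induction on $n$ and then on the degree $q$.
The cases $n = 0$ and $q = 1$ are clear, so let $n \geq 1$ and $q \geq 2$.
By lemma \ref{formal}, it amounts to the same for a class of degree $q$ to be decomposable, to be killed by an epimorphism, or to be killed by a monomorphism.
Call $\mathcal E \in \mathcal C(X)$ \emph{good} if this holds for all classes in $\Ext^q(\mathcal E, \mathcal G)$ and all $\mathcal G \in \mathcal C(X)$.

Using epimorphisms, we see that a quotient of a good object is good and, by adjunction, that $e_!$ preserves good objects when $e$ is \'etale.
Moreover, if $0 \to \mathcal E' \to \mathcal E \to \mathcal E'' \to 0$ is exact with $\mathcal E'$ and $\mathcal E''$ good, then $\mathcal E$ is good.
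Indeed, a first monomorphism kills the restriction of a given class to $\mathcal E'$.
The resulting class comes from $\mathcal E''$, and a second monomorphism kills it.

By proposition \ref{affine}, $K_{\mathbf A^n}$ is good.
Let $Y$ be affine of dimension at most $n$ and $g : Y \to \mathbf A^n$ a finite map.
Let $\mathcal E \in \mathcal C(Y)$ be dualizable with dual $\mathcal E^\vee \in \mathcal C(Y)$.
The functor $\mathcal P \mapsto \mathcal E \otimes g^+\mathcal P$ and its right adjoint $\mathcal G \mapsto g_+(\mathcal E^\vee \otimes \mathcal G)$ are both $t$-exact.
The first one therefore preserves good objects, and $\mathcal E$ is good.

By (H3) and noetherian induction, it only remains to prove the following.
If $\iota : Z \hookrightarrow X$ is a smooth irreducible locally closed subvariety and $\mathcal E$ is lisse on $Z$, then $\iota_!\mathcal E$ is good after shrinking $Z$.
We may assume that $Z$ is closed in an affine open subset $X_0 \subset X$ and has an \'etale map to some $\mathbf A^d$.
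We extend this map to $X_0$ and set $Y = X_0 \times_{\mathbf A^d} Z$.
Then $Y$ is affine, $e : Y \to X$ is \'etale, and the diagonal $Z \to Y$ is a closed immersion which is a section of the projection $r : Y \to Z$.
Thus $\iota_!\mathcal E$ is a quotient of $e_!r^+\mathcal E$, which is good.
$\quad \Box$

\section{The derived Deligne-Kashiwara correspondence}

The \emph{dual constructible} $t$-structure on $\Dh(X)$ is the image of the constructible one under the duality anti-equivalence.
The main result of \cite{Lazda} is the following.

\begin{thm}[Lazda] \label{lazda}
There is an equivalence $\mathrm{sp}^! : \Dh(X) \simeq D^b_{\mathrm{cons},F}(X)$, compatible with Frobenius pull back, that matches the dual constructible $t$-structure with the natural one.
\end{thm}

We call \emph{specialization} a quasi-inverse, as well as its composite with the obvious functor from $D^b(\Cons_F(X))$.

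\begin{thm} \label{main}
For any variety $X$, specialization is an equivalence of triangulated categories
$$
D^b(\Cons_F(X)) \simeq \Dh(X).
$$
\end{thm}

\textbf{Proof: }
Decomposability is a self-dual notion.
Proposition \ref{nori} therefore holds for the dual constructible $t$-structure, and hence in $D^b_{\mathrm{cons},F}(X)$ by theorem \ref{lazda}.
We apply lemma \ref{formal} to $D^b(\Cons_F(X)) \to D^b_{\mathrm{cons},F}(X)$.
$\quad \Box$

\begin{cor}
If $E$ is an overconvergent isocrystal of Frobenius type on $X$, then $\mathrm H^q_{\mathrm{rig}}(X,E)$ is the Yoneda group $\Ext^q_{\Cons_F(X)}(\mathcal O, E)$ for all $q$.
\end{cor}

\textbf{Proof: }
The Spencer resolution identifies $\Hom_{D^b(\mathcal D)}(\mathcal O, E[q])$ with the de Rham cohomology of $E$ on $\tube X$.
$\quad \Box$

We finally bring in Frobenius structures, as in \cite{LS14}.
The functor $F^*$ is a $t$-exact autoequivalence of $\Dh(X)$ (section 1.1 of \cite{Abe}), and hence an autoequivalence of $\Cons_F(X)$.
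We denote by $F\textrm{-}\Cons(X)$ and $F\textrm{-}D^b_{\mathrm{hol}}(X)$ the categories of objects $E$ of $\Cons_F(X)$ and of $\Dh(X)$ endowed with an isomorphism $\phi : F^*E \simeq E$.

\begin{lem} \label{hull}
Let $E \in F\textrm{-}\Cons(X)$ and let $E \hookrightarrow E'$ be a monomorphism in $\Cons_F(X)$.
There exists a monomorphism $E \hookrightarrow E''$ in $F\textrm{-}\Cons(X)$ that factors through $E'$ in $\Cons_F(X)$.
\end{lem}

\textbf{Proof: }
Filter $E'$ so that each graded piece is fixed by a power of $F^*$.
Choose a stratification of $X$ by smooth subvarieties on which $E$ and these pieces are coherent.
Consider the irreducible constituents of their restrictions to the strata, together with all their Frobenius pull backs.
Their extensions by zero form, up to isomorphism, a finite set $\Sigma$ which is permuted by $F^*$.
Any non zero map between members of $\Sigma$ is an isomorphism.
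Their iterated extensions therefore form an abelian category $\mathcal B$ of finite length whose simple objects are the members of $\Sigma$.
It contains $E$ and $E'$, and $F^*$ is an autoequivalence of $\mathcal B$.

Let $I$ be an injective hull of $E$ in $\mathrm{Ind}(\mathcal B)$, and $I_1 \subset I_2 \subset \cdots$ its socle filtration.
Then $I_1$ is the socle of $E$, and $\Hom(L, I/I_n) \simeq \Ext^1(L, I_n)$ for $L \in \Sigma$.
Since $\Ext^1$ groups in $\mathcal B$ are finite dimensional by (H1), we see inductively that $I_n \in \mathcal B$.
By uniqueness of injective hulls, $\phi$ extends to an isomorphism $F^*I \simeq I$, which respects the filtration.
Finally, $E \to I$ extends to a map $E' \to I$.
Its image lies in some $I_n$, and we take $E'' = I_n$.
$\quad \Box$

If $\mathcal E, \mathcal E' \in F\textrm{-}D^b_{\mathrm{hol}}(X)$, then Frobenius acts on the groups $\Hom(\mathcal E, \mathcal E'[q])$ computed in $\Dh(X)$.
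We use an upper and a lower $\phi$ for invariants and coinvariants.

\begin{thm} \label{frob}
For any variety $X$, specialization
$$
D^b(F\textrm{-}\Cons(X)) \to F\textrm{-}D^b_{\mathrm{hol}}(X)
$$
is full and essentially surjective.
More precisely, if $E$ and $E'$ specialize to $\mathcal E$ and $\mathcal E'$, there is an exact sequence
$$
0 \to \Hom(\mathcal E, \mathcal E'[-1])_\phi \to \Hom(E,E') \to \Hom(\mathcal E, \mathcal E')^\phi \to 0.
$$
\end{thm}

\textbf{Proof: }
Let $\mathcal T$ be the equalizer of $F^*$ and the identity on the bounded derived $\infty$-category of $\Cons_F(X)$.
Its objects are the complexes endowed with an equivalence $F^*E \simeq E$, and its mapping spectra are the fibers of $1 - \phi$.
It is stable, and it has a bounded $t$-structure with heart $F\textrm{-}\Cons(X)$.
By theorem \ref{main}, any object of $F\textrm{-}D^b_{\mathrm{hol}}(X)$ comes from $\mathcal T$, and there are exact sequences
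$$
0 \to \Hom(\mathcal E, \mathcal E'[q-1])_\phi \to \Hom_{\mathcal T}(E,E'[q]) \to \Hom(\mathcal E, \mathcal E'[q])^\phi \to 0.
$$
It is therefore sufficient to show that the obvious functor $D^b(F\textrm{-}\Cons(X)) \to \mathcal T$ is an equivalence.

Let $c$ be a class of degree $q \geq 2$ in $\mathcal T$.
By theorem \ref{main} and lemma \ref{hull}, its image in $\Hom(\mathcal E, \mathcal E'[q])$ is killed by a monomorphism $E' \hookrightarrow E''$ of $F\textrm{-}\Cons(X)$.
The image of $c$ under this monomorphism then comes from $\Hom(\mathcal E, \mathcal E''[q-1])$.
Since $q - 1 \geq 1$, the same argument kills it with a second monomorphism.
By lemma \ref{formal} and induction on $q$, all classes in $\mathcal T$ are decomposable, and the functor is an equivalence.
$\quad \Box$

When $E$ and $E'$ are concentrated in degree $0$, the left hand term vanishes, and we get back the correspondence of Le Stum and Lazda between the abelian categories.

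\end{document}
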